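\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\I}{\mathbb I}

\begin{document}

\title{$ALC^n$-compacta and inverse systems with arbitrary bonding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the $UV^n$-conditions in Valov's spectral characterization of $ALC^n$-compacta can be dropped: a compactum is $ALC^n$ if and only if it is the limit of a $\sigma$-complete inverse system of metrizable $LC^n$-compacta with arbitrary bonding maps. More generally, the class of $ALC^n$-compacta is closed under limits of $\sigma$-complete systems and of $\aleph_2$-directed systems.

The cardinal $\aleph_2$ is optimal for every $n\geq 1$. We construct in ZFC an inverse system of length $\omega_1$, consisting of metrizable $LC^n$-compacta and surjections, whose limit is not even $ALC^1$. Thus the theorem of Gordh and Marde\v{s}i\'c on $\sigma$-directed limits of locally connected continua extends to no positive dimension. The fundamental group is the only obstruction.
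\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compactum (a compact Hausdorff space) lying in a Tychonoff cube. An \emph{open extension} of an open set $U\subset X$ is an open subset of the cube whose trace on $X$ is $U$. One calls $X$ \emph{approximately locally $n$-connected}, or $ALC^n$, if each open neighborhood $U$ of a point contains an open neighborhood $V$ of that point with the following property: given an open extension $\widetilde U$ of $U$, there is an open extension $\widetilde V$ of $V$ such that all maps $\mathbb S^k\to\widetilde V$, $0\leq k\leq n$, are null-homotopic in $\widetilde U$. This notion is due to Dranishnikov and does not depend on the embedding, see \cite{v}. For $n=0$ it is local connectedness, and for metrizable compacta it is equivalent to $LC^n$ \cite[Theorem 2.7]{v}.

An inverse system $S=\{X_\alpha,p^\beta_\alpha\}$ is \emph{$\kappa$-directed} if every set of fewer than $\kappa$ indices has an upper bound; $\aleph_1$-directed systems are called \emph{$\sigma$-directed}. The system is \emph{$\sigma$-complete} if every increasing sequence of indices $\alpha_j$ has a supremum $\alpha$ and $X_\alpha=\varprojlim X_{\alpha_j}$. Neither metrizability of the spaces nor surjectivity of the maps is part of these definitions.

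Valov \cite[Theorem 3.1]{v} proved that the $ALC^n$-compacta are exactly the limits of $\sigma$-complete systems of metrizable $LC^n$-compacta in which all bonding maps and limit projections have $UV^n$ fibers. For $n=0$ much less is needed: by Gordh and Marde\v{s}i\'c \cite{gm}, the limit of any $\sigma$-directed system of locally connected continua and surjections is locally connected. This suggests that both the condition on the maps and the continuity of the system might be superfluous for all $n$. We prove that the first is superfluous and the second is not.

Our positive result is Theorem~\ref{limit}. The limit $X$ of a $\sigma$-directed system of $ALC^n$-compacta is $ALC^n$ if the system is $\sigma$-complete, or if it is $\aleph_2$-directed, or if $X$ is first countable, or if $X$ is $ALC^1$. In particular, a compactum is $ALC^n$ if and only if it is the limit of a $\sigma$-complete system of metrizable $LC^n$-compacta (Corollary~\ref{char}).

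The larger part of the paper is devoted to sharpness. For every $n\geq1$, Theorem~\ref{example} provides an $\omega_1$-system of $n$-connected metrizable $LC^n$-compacta and surjections whose limit is not $ALC^1$. So the least $\kappa$ for which $\kappa$-directed limits preserve $ALC^n$ is $\aleph_1$ when $n=0$, and $\aleph_2$ when $n\geq 1$ (Corollary~\ref{threshold}). The example is built in Section 4 from a densely ordered chain of groups constructed in Section 3.

Our example depends on $n$. We do not know whether the limit of a $\sigma$-directed system of metrizable compact $ANR$'s must be $ALC^1$.

\section{Inverse limits of $ALC^n$-compacta}

We write $\check H^k$ for \v{C}ech cohomology with coefficients in $\mathbb A=\mathbb Q\oplus\mathbb Q/\mathbb Z$. Fix a countable group $\Gamma$ containing a copy of every finitely presented group, and let $\Bun(K)$ be the set of isomorphism classes of principal $\Gamma$-bundles over $K$. Both functors are continuous, that is, they turn inverse limits of compacta into direct limits. The same holds for bundles with any other discrete group.

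Let $X\subset\I^\tau$, where $\I=[0,1]$. A \emph{prism about} a closed set $K\subset X$ is a neighborhood of $K$ of the form $P\times\I^{\tau\setminus F}$, where $F$ is finite and $P\subset\I^F$ is a compact polyhedron. Such prisms form a neighborhood base of $K$. For closed $K\subset L\subset X$ we write $K<_nL$ if every prism $O$ about $L$ contains a prism $O'$ about $K$ such that all maps $\mathbb S^k\to O'$, $0\leq k\leq n$, are null-homotopic in $O$. If an open set $W\subset\I^\tau$ contains an open subset $U$ of $X$, then $W\setminus(X\setminus U)$ is an open extension of $U$. It follows that $X$ is $ALC^n$ if and only if every closed neighborhood $L$ of a point contains a closed neighborhood $K<_nL$ of that point.

The next proposition is a version of the standard local Hurewicz argument.

\begin{pro}\label{criterion}
A compactum $X$ is $ALC^n$ if and only if every closed neighborhood $L$ of a point $x\in X$ contains a closed neighborhood $K$ of $x$ such that:
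\begin{itemize}
\item[(H)] restriction from $L$ to $K$ is zero on reduced $\check H^k$ for $k\leq n$;
\item[(B)] if $n\geq1$, every principal $\Gamma$-bundle over $L$ is trivial over $K$.
\end{itemize}
In that case {\rm (B)} can be achieved for all discrete groups at once.
\end{pro}

\begin{proof}
Let $X$ be $ALC^n$. Choose closed neighborhoods $K=K_0<_n\dots<_nK_{n+1}=L$ of $x$. Given a prism $O$ about $L$, take corresponding prisms $O_0\subset\dots\subset O_{n+1}=O$. Let $P$ be the polyhedral factor of $O_0$, viewed as a deformation retract of $O_0$. By induction on $j\leq n$, the inclusion of the skeleton $P^{(j)}$ extends to a map of the cone over $P^{(j)}$ into $O_{j+1}$. Hence
\begin{equation}\label{skeleton}
P^{(n)}\hookrightarrow O\ \text{ is null-homotopic.}
\end{equation}
So reduced cohomology classes of $O$ of degree $\leq n$ vanish on $O_0$ and, if $n\geq1$, all bundles over $O$ with discrete group are trivial over $O_0$. Continuity gives (H) and (B).

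We prove the converse by induction on $n$. Let $O$ be a prism about $L$. For $n=0$, condition (H) puts $K$ in one component of $O$, so $K<_0L$. For $n=1$, take a $\Gamma$-bundle over $O$ whose monodromy is injective on the fundamental group of each component. By (B) and continuity it is trivial over a prism $O'\subset O$ about $K$. Then all loops in $O'$ are null-homotopic in $O$.

Let $n\geq2$. Since $X$ is $ALC^{n-1}$, there is a closed neighborhood $K_0\subset L$ of $x$ for which \eqref{skeleton} holds with $n-1$ in place of $n$. Choose $K\subset K_0$ satisfying (H) with respect to $K_0$. Given $O$, we obtain a prism $O_0\simeq P$ about $K_0$ whose inclusion in $O$ factors, up to homotopy, through the $(n-1)$-connected complex $R=P\cup\mathrm{Cone}(P^{(n-1)})$. The group $H_n(O_0;\mathbb Z)$ embeds in a finite power of $\mathbb A$. The coordinates of this embedding are given by cohomology classes, and these vanish on some prism $O'\subset O_0$ about $K$. Thus $H_n(O';\mathbb Z)\to H_n(O_0;\mathbb Z)$ is zero. By the Hurewicz theorem, all spheres of dimension $\leq n$ in $O'$ become null-homotopic in $R$, and therefore in $O$.
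\end{proof}

An abelian group has \emph{finite rank} if, for some $r$, each of its finitely generated subgroups is generated by $r$ elements. Such groups are countable. They include $\mathbb A$ and form a class closed under subgroups, quotients and extensions. Moreover, a group has finite rank if all its countable subgroups do.

\begin{lem}\label{finite}
Let $X$ be an $ALC^n$-compactum and $K,L\subset X$ closed sets with $K\subset\Int L$.
\begin{itemize}
\item[(i)] For $k\leq n$ the image of $\check H^k(L)\to\check H^k(K)$ has finite rank.
\item[(ii)] If $n\geq1$, there is a map $\nu$ of $K$ into a compact polyhedron $P$ such that the image of $\Bun(L)\to\Bun(K)$ lies in $\nu^*\Bun(P)$. In particular, this image is countable.
\end{itemize}
\end{lem}

\begin{proof}
(i) We use Wilder's Mayer--Vietoris induction on $k$, cf. \cite[II.17]{br}; negative $k$ are trivial. Call a closed set $C\subset L$ good if $\check H^k(L)$ has image of finite rank in $\check H^k(C)$. By (H), each point of $K$ has a good neighborhood. It suffices to show that if $C_1,C_2$ are good and $C_i'\subset\Int C_i$ are closed, then $C_1'\cup C_2'$ is good.

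Let $J$ be the image of $\check H^k(L)$ in $\check H^k(C_1\cup C_2)$, and let $J_0\subset J$ consist of the classes vanishing on $C_1$ and on $C_2$. Then $J/J_0$ has finite rank, and $J_0$ comes from $\check H^{k-1}(C_1\cap C_2)$. By induction the latter group has image of finite rank in $\check H^{k-1}(C_1'\cap C_2')$. By naturality of the Mayer--Vietoris sequence, $J_0$, and hence $J$, has image of finite rank in $\check H^k(C_1'\cup C_2')$.

(ii) By (H) in degree zero, quasi-components of open sets are open, so $X$ is locally connected. Using (B) and a star refinement, cover $K$ by finitely many connected open sets $V_j$ such that any two intersecting ones lie in an open set $W\subset L$ over which all bundles from $\Bun(L)$ are trivial. Given such a bundle, choose a section over each $V_j$. If $V_j\subset W$, this section is a constant translate of a section over $W$, because $V_j$ is connected. So all transition functions are constant. Hence the restriction of the bundle to $K$ is induced by the canonical map $\nu$ of $K$ into the nerve of $\{V_j\cap K\}$.
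\end{proof}

\begin{thm}\label{limit}
Let $X$ be the limit of a $\sigma$-directed inverse system $S=\{X_\alpha,p^\beta_\alpha\}$ of $ALC^n$-compacta. Then $X$ is $ALC^n$ in each of the following cases:
\begin{itemize}
\item[(a)] $S$ is $\sigma$-complete;
\item[(b)] $S$ is $\aleph_2$-directed;
\item[(c)] $X$ is first countable;
\item[(d)] $n=0$, or $X$ is $ALC^1$.
\end{itemize}
\end{thm}

\begin{proof}
We verify (H) and (B) at a point $x$. We may assume that $L$ is the preimage of a closed neighborhood $L_{\alpha_0}$ of $p_{\alpha_0}(x)$. Choose closed neighborhoods $C_{\alpha_0}\subset\Int K_{\alpha_0}$ and $K_{\alpha_0}\subset\Int L_{\alpha_0}$ of the same point. Denote the preimages of these three sets in $X_\alpha$, $\alpha\geq\alpha_0$, by $C_\alpha,K_\alpha,L_\alpha$, and in $X$ by $C,K,L$.

Let $\Phi$ be reduced $\check H^k$ with $k\leq n$ or, if $n\geq1$, the functor $\Bun$. We need a closed neighborhood of $x$ on which all of $\Phi(L)$ becomes trivial.

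\smallskip
\textit{Claim $1$. Every countable subset of $\Phi(L)$ becomes trivial on some closed neighborhood of $x$.}

\smallskip
By continuity and $\sigma$-directedness, the subset comes from a single $\Phi(L_\alpha)$. Apply Proposition~\ref{criterion} to $X_\alpha$ at $p_\alpha(x)$ and take the preimage of the resulting neighborhood. This proves the claim.

\smallskip
Case (c) follows. Indeed, if no member of a countable base of closed neighborhoods of $x$ trivialized $\Phi(L)$, choosing one witness for each member would contradict Claim 1.

Let $J$ and $J_\alpha$ be the images of $\Phi(L)$ and $\Phi(L_\alpha)$ in $\Phi(C)$. The sets $J_\alpha$ increase with $\alpha$ and their union is $J$. By Claim 1, it is enough to prove that $J$ is countable.

If $\Phi$ is cohomology, each $J_\alpha$ has finite rank by Lemma~\ref{finite}(i), and each countable subgroup of $J$ lies in some $J_\alpha$. So $J$ has finite rank. Thus (H) holds for every $\sigma$-directed system, which proves case (d).

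Now let $\Phi=\Bun$. Each $J_\alpha$ is countable by Lemma~\ref{finite}(ii). In case (b), any $\aleph_1$ elements of $J$ would lie in one $J_\alpha$, so $J$ is countable.

In case (a), suppose that $J$ is uncountable. Choose increasing indices $\alpha(\xi)$, $\xi<\omega_1$, taking suprema at limit ordinals, with $J_{\alpha(\xi+1)}\neq J_{\alpha(\xi)}$ for all $\xi$. Let $J'_\alpha$ be the image of $\Bun(K_\alpha)$ in $\Bun(C)$; it is also countable. For a limit ordinal $\xi$, let $\nu\colon K_{\alpha(\xi)}\to P$ be the map which Lemma~\ref{finite}(ii) provides for $K_{\alpha(\xi)}\subset\Int L_{\alpha(\xi)}$. Since $K_{\alpha(\xi)}=\varprojlim_{\eta<\xi}K_{\alpha(\eta)}$, this map factors up to homotopy through some $K_{\alpha(\eta)}$ with $\eta<\xi$. Consequently $J_{\alpha(\xi)}\subset J'_{\alpha(\eta)}$. By the pressing down lemma, one $\eta$ serves uncountably many $\xi$. Then the uncountable set $\bigcup_\xi J_{\alpha(\xi)}$ lies in $J'_{\alpha(\eta)}$, a contradiction.
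\end{proof}

\begin{cor}\label{char}
A compactum is $ALC^n$ if and only if it is the limit of a $\sigma$-complete inverse system of metrizable $LC^n$-compacta.
\end{cor}

\begin{proof}
Necessity is contained in \cite[Theorem 3.1]{v}. Sufficiency is Theorem~\ref{limit}(a), since metrizable $LC^n$-compacta are $ALC^n$.
\end{proof}

\section{A dense chain of groups}

A \emph{$JT$-group} (after J\'onsson and Tarski) is a group $G$ with endomorphisms $p_0,p_1$ such that $(p_0,p_1)\colon G\to G\times G$ is an isomorphism. With the inverse isomorphism added as a binary operation, $JT$-groups form a variety of algebras. They can therefore be given by generators and relations. We call a presentation \emph{recursive} if its set of generators is recursive and its set of relations is recursively enumerable (r.e.). It yields effectively a recursive presentation of the underlying group, with all terms as generators.

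A group homomorphism $f\colon A\to G$ is \emph{$1$-small} if its image lies in a finitely generated subgroup. For $m\geq2$ it is \emph{$m$-small} if $f=\theta\circ u_*$, where $u$ is a pointed map of the $m$-skeleton of some $K(A,1)$ into a finite connected complex $L$, and $\theta\colon\pi_1(L)\to G$ is a homomorphism. These properties are preserved by composing $f$ with a homomorphism defined on $G$. A homomorphism which factors through a finitely presented group is $2$-small.

The first lemma is of the same nature as the higher-dimensional Higman embedding theorems of Bartholdi--Mikhailov \cite{bm} and OpenAI \cite{oa}, and no priority is claimed for the idea of killing homotopy classes by relations among diagonal maps. We need a functorial statement, so we give a proof. Its double counting is borrowed from Greechie \cite{gr}.

\begin{lem}\label{functor}
There are a functor $\mathsf H$ on groups and a natural monomorphism $\Delta\colon G\to\mathsf H(G)$ such that $\Delta\circ f$ is $(m+1)$-small whenever $f\colon A\to G$ is $m$-small and $m\geq2$. A presentation of $\mathsf H(G)$ is obtained effectively from one of $G$.
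\end{lem}

\begin{proof}
Delete one vertex from the incidence graph of the projective plane of order $3$. We obtain a connected bipartite graph $\Lambda$ with parts of sizes $13$ and $12$, of girth at least $6$, and with all degrees at least $3$. Let $E(v)$ be the set of edges at a vertex $v$. Define $\mathsf H(G)$ as the free product of the groups $G^{E(v)}$ with the following identifications for each edge $e=vw$: the $e$-th factors of $G^{E(v)}$ and $G^{E(w)}$ are identified, and so are their diagonals. Let $\Delta$ be the common diagonal homomorphism.

To see that $\Delta$ is injective, consider the cone with apex $o$ over the barycentric subdivision of $\Lambda$. Make each triangle $(o,e,v)$ Euclidean, with angles $\pi/6$, $\pi/2$, $\pi/3$ at $o,e,v$ respectively. Assign $G^{E(v)}$ to $v$, assign $G_e=G\times G$ to $e$ and to the segments $[e,v]$, and assign $G$ to all other simplices. Embed $G$ diagonally, and embed $G_e$ in $G^{E(v)}$ by sending $(a,b)$ to the tuple with $a$ in position $e$ and $b$ elsewhere. This is a simple complex of groups with direct limit $\mathsf H(G)$. The links in its local developments are as follows.
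\begin{itemize}
\item At $o$ the link is the subdivided graph $\Lambda$, of girth at least $12$.
\item At $e$ it is a complete bipartite graph, of girth at least $4$.
\item At $v$ it is the incidence graph between the cosets of the diagonal and the cosets of the groups $G_e$, $e\in E(v)$. Since $|E(v)|\geq3$, the intersection $G_e\cap G_{e'}$ is the diagonal for $e\neq e'$. So the girth is at least $6$.
\end{itemize}
All circuits in the links thus have length at least $2\pi$. The local groups of a non-positively curved simple complex of groups over a finite simply connected complex inject into the direct limit \cite[Theorem II.12.28]{bh}. Hence $\Delta$ is injective.

Now let $f=\theta\circ u_*$, with $u$ and $L$ as in the definition. Take the wedge of the complexes $L^{E(v)}$. For each edge $e=vw$ attach two reduced cylinders over $L$, one joining the $e$-th factors of $L^{E(v)}$ and $L^{E(w)}$, the other joining cellular approximations of their diagonals. We get a finite complex $L'$ with $\pi_1(L')=\mathsf H(\pi_1(L))$. The diagonals and the $e$-th factors define pointed homotopy classes $\delta,\delta_e\colon L\to L'$. For $z\in\pi_m(L)$ and every vertex $v$ we have $\delta_*z=\sum_{e\in E(v)}(\delta_e)_*z$. Summing over each part of $\Lambda$ gives
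$$13\,\delta_*z=\sum_e(\delta_e)_*z=12\,\delta_*z.$$
So $\delta_*z=0$, and $\delta\circ u$ extends to a map $u'$ of the $(m+1)$-skeleton of $K(A,1)$. Finally, $\Delta\circ f=\mathsf H(\theta)\circ u'_*$.
\end{proof}

The next lemma uses a variant of Higman's rope trick \cite{hi} and of the mitoses of \cite{bdh}.

\begin{lem}\label{plus}
Every recursively presented $JT$-group $G$ is a $JT$-subgroup of a $JT$-group $G^+$ such that:
\begin{itemize}
\item[(i)] the inclusion $G\to G^+$ is $1$-small;
\item[(ii)] if $A\to G$ is $m$-small, $m\geq1$, then $A\to G^+$ is $(m+1)$-small.
\end{itemize}
A presentation of $G^+$ is obtained by adding countably many generators and an r.e. set of relations, whose index is computable from an index of the presentation of $G$.
\end{lem}

\begin{proof}
The free product of the groups given by all recursive presentations is recursively presented. By Higman's theorem \cite{hi} it embeds in a finitely presented group $U$, by a map computable on words. This gives a monomorphism $\iota\colon G\to U$ depending effectively on the presentation of $G$. Let $\varphi$ range over all words in $p_0,p_1$, including the empty word, and form the multiple HNN-extension
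$$K=\bigl\langle G\times U,\ t_\varphi\ \bigm|\ t_\varphi\,\iota(g)\,t_\varphi^{-1}=\varphi(g)\,\iota(g),\ g\in G\bigr\rangle.$$
Both $g\mapsto\iota(g)$ and $g\mapsto\varphi(g)\iota(g)$ are monomorphisms into $G\times U$, so $G\subset K$. Each $p_i$ extends to an endomorphism of $K$ fixing $U$ and sending $t_\varphi$ to $t_{p_i\varphi}$.

Put $t=t_\varnothing$ and $s(g)=t\iota(g)t^{-1}\iota(g)^{-1}$. In $K$ we have $g=s(g)$, so $G\to K$ is $1$-small. Let $G'\subset G$ have a finite generating set $F$. Let $P$ be the finitely presented quotient of $U*\langle t\rangle$ in which each $s(a)$, $a\in F$, centralizes $U$. The identity $s(gh)=s(g)\,\iota(g)s(h)\iota(g)^{-1}$ shows that $s(G')$ centralizes $U$ in $P$ and that $s\colon G'\to P$ is a homomorphism. So $G'\to K$ factors through $P$ and is $2$-small.

Let $M=\mathsf H(K)$. By the above and Lemma~\ref{functor}, the embedding $G\to M$ satisfies (i) and (ii). By functoriality $p_0,p_1$ extend to $M$. Define $G^+$ as the direct limit of the groups $M_k=M^{\{0,1\}^k}$, $k\geq0$, under the maps $x\mapsto x'$ with $x'_{wi}=p_i(x_w)$. Splitting according to the first letter gives compatible isomorphisms $M_{k+1}\cong M_k\times M_k$, and so a $JT$-structure on $G^+$. The map $M=M_0\to G^+$ commutes with $p_0,p_1$. It is injective on $G$, because $(p_0,p_1)$ is injective on $G$. Properties (i) and (ii) pass from $M$ to $G^+$.

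Every homomorphism from $M$ to a $JT$-group which commutes with $p_0,p_1$ extends uniquely to a $JT$-homomorphism on $G^+$. Hence $G^+$ is presented by adding the generators and relations of $M$, the values of $p_0,p_1$ on these generators, and the identification of the generators of $G$ with their images in $M$. All these data are effective.
\end{proof}

To iterate this construction along a dense order we use the familiar device of recursion along a pseudo-well-ordering.

\begin{pro}\label{chain}
There is an increasing chain of nontrivial countable $JT$-groups $G_q$, $q\in\mathbb Q\cap(0,1)$, such that for $q<r$ the inclusion $G_q\to G_r$ is a $JT$-homomorphism and is $m$-small for every $m$.
\end{pro}

\begin{proof}
By Harrison \cite{ha}, there is a recursive linear order $\prec$ on $\mathbb N$ which contains a subset of the order type of $\mathbb Q$ and has no infinite hyperarithmetic descending sequence. In particular, every nonempty arithmetical set has a $\prec$-least element.

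Take generators $x_{a,j}$, $a,j\in\mathbb N$. Suppose we are given an index of a uniformly r.e. family $(R_a)$, where $R_a$ is a set of $JT$-relations in the $x_{b,j}$ with $b\preceq a$. Let $G(a)$ be presented by the generators $x_{b,j}$ and the relations $R_b$ with $b\preceq a$. Define $G(\prec a)$ in the same way, using $b\prec a$.

We form a new family $(R'_a)$. For the least element $a$ put $R'_a=\varnothing$. For any other $a$, let $R'_a$ be the relations which Lemma~\ref{plus} adds to $G(\prec a)$, with the $x_{a,j}$ as new generators. An index of $(R'_a)$ is computable from the given one. By Kleene's recursion theorem we may choose the index so that $R'_a=R_a$ for all $a$. Then the first group $G(a)$ is a free $JT$-group. It is nontrivial, since $\mathbb Z^{\mathbb N}$ admits a $JT$-structure. For all other $a$ we have $G(a)=G(\prec a)^+$.

The set of those $a$ for which $G(b)\to G(a)$ fails to be injective for some $b\prec a$ is arithmetical. Suppose it is nonempty, with least element $a$. Then $G(\prec a)$ is the direct limit of a chain of monomorphisms between the groups $G(b)$, $b\prec a$, and it embeds in $G(a)$. This is a contradiction. So all the maps $G(b)\to G(a)$ are injective.

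If $b\prec a_1\prec\dots\prec a_m$, then $m$ applications of Lemma~\ref{plus} show that $G(b)\to G(a_m)$ is $m$-small. It remains to restrict the chain to a subset of the order type of $\mathbb Q$.
\end{proof}

\section{$(n+1)$-soft maps and $\sigma$-directed systems}

Fix $n\geq1$ and put $m=n+2$. A map $r\colon M\to Y$ of metrizable compacta is \emph{$(n+1)$-soft} if, for every metrizable compactum $Z$ with $\dim Z\leq n+1$ and every map $Z\to Y$, each lifting defined on a closed subset of $Z$ extends to a lifting on $Z$. Such maps are surjective. They are stable under composition, products and pullback. The limit projections of an inverse sequence of such maps are also $(n+1)$-soft. Recall that a metrizable compactum is an $AE(n+1)$ if and only if it is $n$-connected and $LC^n$.

For maps $f\colon Y\to B$ and $f'\colon Y'\to B$ of metrizable compacta into a compact metric space $(B,d)$, put
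$$D(f,f')=\inf\ \sup_{z\in M}d\bigl(fr(z),f'r'(z)\bigr)\in[0,\infty].$$
The infimum is taken over all \emph{spans}, that is, pairs of $(n+1)$-soft maps $r\colon M\to Y$, $r'\colon M\to Y'$. We write $f\sim f'$ if $D(f,f')=0$. The following facts are immediate:
\begin{itemize}
\item $D$ satisfies the triangle inequality (take pullbacks of spans);
\item $D(f\times g,f'\times g')\leq\max\{D(f,f'),D(g,g')\}$ for the maximum metric;
\item $f\sim f'$ implies $\varphi f\sim\varphi f'$ for every map $\varphi\colon B\to B'$;
\item if $D(f,f')<\epsilon$, the images of $f$ and $f'$ are at Hausdorff distance less than $\epsilon$, and $Y$ is an $AE(n+1)$ if and only if $Y'$ is.
\end{itemize}

\begin{lem}\label{distance}
{\rm (i)} Every $D$-Cauchy sequence of maps into $B$ has a $D$-limit.

{\rm (ii)} If $\rho\colon Y'\to Y$ is a surjection of metrizable compact $ANR$'s with contractible fibers, then $f\rho\sim f$ for every $f\colon Y\to B$.

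{\rm (iii)} Let $Y'$ be obtained from a finite complex $Y$ by attaching finitely many cells of one dimension $k\geq n+3$. If $f\colon Y'\to\I$ has oscillation at most $\epsilon$ on each of these closed cells, then $D(f,f|Y)\leq\epsilon$.
\end{lem}

\begin{proof}
(i) Passing to a subsequence of the maps $f_j\colon Y_j\to B$, choose spans $Y_j\leftarrow M_j\to Y_{j+1}$ witnessing $D(f_j,f_{j+1})<2^{-j}$. Let $Y$ be the space of all compatible sequences $(y_1,z_1,y_2,z_2,\dots)$ with $y_j\in Y_j$ and $z_j\in M_j$. It is an inverse limit of iterated pullbacks, so the projections $r_j\colon Y\to Y_j$ are $(n+1)$-soft. The maps $f_jr_j$ converge uniformly to a map $f$, and $D(f,f_j)\leq2^{1-j}$.

(ii) Let $Q$ be the Hilbert cube. By Edwards' theorem and the cell-like approximation theorem \cite{ch}, the map $\rho\times\mathrm{id}\colon Y'\times Q\to Y\times Q$ is a uniform limit of homeomorphisms. Together with the projections along $Q$, these give the required spans.

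(iii) Let $E\subset\mathbb R^k$ be the closed ball of radius $3$ about the origin, $S$ the unit sphere, and
$$N=\{(s,b)\in S\times E:\ |s-b|\leq2\}\cong S\times\mathbb B^k.$$
The only point of $N$ over $b\in\partial E$ is $(b/3,b)$. For each new cell, with attaching map $\varphi\colon\partial E\to Y$, glue a copy of $N$ to $Y$ by $(s,3s)\mapsto\varphi(3s)$. We obtain a compact $ANR$ $M$. The formula $(s,b)\mapsto\varphi(3s)$ defines a retraction $\rho\colon M\to Y$. Its fibers are contractible, as one sees by moving $b$ linearly to $3s$. The formula $(s,b)\mapsto b$ defines a map $r\colon M\to Y'$ with $|fr-f\rho|\leq\epsilon$. By (ii), it suffices to prove that $r$ is $(n+1)$-soft.

By Michael's finite-dimensional selection theorem \cite{mi}, this holds if the fibers of $r$ are $n$-connected, vary continuously, and form an equi-$LC^n$ family. The fibers over $Y$ are points. The fiber over an interior point $b$ of a cell is
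$$C_b=\{s\in S:\ 2\langle s,b\rangle\geq|b|^2-3\}.$$
This is all of $S$ for $|b|\leq1$, and a round cap for $1<|b|<3$. So the fibers are $n$-connected and vary continuously. At points of $Y$ the equi-$LC^n$ condition holds because these points have arbitrarily small neighborhoods in $M$ which are unions of fibers. At the other points it holds because the intersection of any $C_b$ with a small open round cap is empty, contractible, or homotopy equivalent to $\mathbb S^{k-2}$, and $k-2>n$.
\end{proof}

A \emph{string} $\sigma$ is a sequence of finite complexes and cellular maps $f_i\colon A_i\to A_{i+1}$, $0\leq i\leq r$, where $A_0$ and $A_{r+1}$ are points, together with \emph{levels} $0=t_0<\dots<t_{r+1}=1$. Its \emph{mesh} is $\max(t_{i+1}-t_i)$. The telescope $T(\sigma)$ is the union of the mapping cylinders of the $f_i$, the $i$-th cylinder being parametrized by $[t_i,t_{i+1}]$. It is a finite contractible complex with a height function $h_\sigma\colon T(\sigma)\to\I$. Its points can be pushed upward along the rays of the cylinders.

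For functions $h\colon Y\to\I$ and $h'\colon Y'\to\I$ we define $h\vee h'\colon Y\times Y'\to\I$ by $(y,y')\mapsto\max\{h(y),h'(y')\}$. The next lemma adapts the usual mapping cylinder calculus of simple homotopy theory.

\begin{lem}\label{strings}
Let $\sigma,\sigma'$ be strings of mesh at most $\epsilon$ whose terms have dimension at most $m$.
\begin{itemize}
\item[(i)] If $\sigma'$ is obtained from $\sigma$ by deleting some inner terms and composing the maps, then $D(h_\sigma,h_{\sigma'})\leq\epsilon$.
\item[(ii)] If $\sigma,\sigma'$ have the same terms and levels, and corresponding maps are homotopic on the $(m-1)$-skeleta, then $D(h_\sigma,h_{\sigma'})\leq3\epsilon$.
\item[(iii)] Let $\sigma^{[2]}$ have the levels of $\sigma$, the terms $(A_i\times A_i)^{(m)}$, and the restrictions of $f_i\times f_i$ as maps. Then $D(h_\sigma\vee h_\sigma,h_{\sigma^{[2]}})\leq(m+1)\epsilon$.
\end{itemize}
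\end{lem}

\begin{proof}
(i) For consecutive retained terms $A_i,A_k$, stretch the cylinder over $[t_i,t_{i+1}]$ to $[t_i,t_k]$, and push the part over $[t_{i+1},t_k]$ up to $A_k$. This map $T(\sigma)\to T(\sigma')$ changes heights by at most $\epsilon$, and its fibers contract along the rays. Apply Lemma~\ref{distance}(ii).

(ii) Remove from both telescopes the cells $e\times(t_i,t_{i+1})$ with $\dim e=m$, obtaining $T^\circ$ and $T'^\circ$. By Lemma~\ref{distance}(iii), each of the two removals costs at most $\epsilon$. Let $\nabla$ be a triangle with apex $c$ and base $J$. To $\bigsqcup A_i$ attach the spaces $A_i^{(m-1)}\times\nabla$, using the inclusion into $A_i$ over $c$ and the given homotopy into $A_{i+1}$ over $J$. The resulting compact $ANR$ contains $T^\circ$ and $T'^\circ$, which correspond to the two lateral sides of $\nabla$. A parallel projection retracts $\nabla$ onto the union of $J$ and either lateral side. These projections induce retractions onto $T^\circ$ and $T'^\circ$ with contractible fibers. The heights of the two images of any point differ by at most $\epsilon$, so Lemma~\ref{distance}(ii) applies.

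(iii) The telescope $T'$ of the maps $f_i\times f_i$ is the set of pairs of equal height in $T(\sigma)\times T(\sigma)$. Pushing the lower point of a pair up to the height of the other retracts $T(\sigma)\times T(\sigma)$ onto $T'$. This retraction has contractible fibers and preserves $h_\sigma\vee h_\sigma$. Further, $T'$ is obtained from $T(\sigma^{[2]})$ by attaching cells of dimensions $m+1,\dots,2m+1$, each lying over one interval $[t_i,t_{i+1}]$. Apply Lemma~\ref{distance}(iii) once for each dimension.
\end{proof}

\begin{pro}\label{model}
There are a metrizable $AE(n+1)$-compactum $Y$, a surjection $h\colon Y\to\I$ with $h\vee h\sim h$, and a loop $\lambda$ in $\{h<1/3\}$ which is not null-homotopic in $\{h<2/3\}$.
\end{pro}

\begin{proof}
We use the groups of Proposition~\ref{chain}. A \emph{block} over a rational interval $[a,b]\subset(0,1)$, $a<b$, is a pair of pointed cellular maps
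$$P\xrightarrow{\ u\ }A\xrightarrow{\ v\ }P'.$$
Here $A$ is a finite connected complex of dimension at most $m$, the spaces $P,P'$ are $m$-skeleta of some $K(G_a,1)$ and $K(G_b,1)$, and $vu$ induces the inclusion $G_a\to G_b$. Blocks exist over every such interval, because this inclusion is $m$-small.

Take blocks $(u_i,A_i,v_i)$ over $[a_i,b_i]$, $1\leq i\leq r$, with $b_i\leq a_{i+1}$. Choose pointed cellular maps $w_i\colon P'_i\to P_{i+1}$ inducing the inclusions $G_{b_i}\to G_{a_{i+1}}$. The pointed string with inner terms $A_i$, levels $t_i=a_i$, and maps $f_i=u_{i+1}w_iv_i$ for $1\leq i<r$, will be called \emph{admissible}. There are admissible strings of arbitrarily small mesh. We note three properties.
\begin{itemize}
\item Deleting blocks preserves admissibility.
\item Two admissible strings made of the same blocks satisfy the hypothesis of Lemma~\ref{strings}(ii). Indeed, two choices of $w_i$ are homotopic in $K(G_{a_{i+1}},1)$, so their restrictions to the $(m-1)$-skeleton are homotopic in $P_{i+1}$.
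\item If $\sigma$ is admissible, so is $\sigma^{[2]}$. To see this, take $m$-skeleta of the squares of all the data and use the isomorphisms $G_q\cong G_q\times G_q$, which commute with the inclusions.
\end{itemize}

\smallskip
\textit{Claim $2$. If $\sigma,\sigma'$ are admissible of mesh at most $\epsilon<1/4$, then $D(h_\sigma,h_{\sigma'})\leq50\epsilon$.}

\smallskip
For each $j\geq0$ with $(2j+2)\epsilon<1$ choose a block whose level lies in $[(2j+1)\epsilon,(2j+2)\epsilon]$. Take it from $\sigma$ if $j$ is even and from $\sigma'$ if $j$ is odd. The interval of each block has length at most $\epsilon$, so the chosen blocks can be joined into an admissible string $\sigma''$. The substrings of $\sigma$ and of $\sigma''$ formed by the even blocks have mesh at most $5\epsilon$. Lemma~\ref{strings}(i),(ii) gives $D(h_\sigma,h_{\sigma''})\leq5\epsilon+15\epsilon+5\epsilon$. The odd blocks give the same bound for $\sigma'$, which proves the claim.

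\smallskip
By Claim 2 and Lemma~\ref{distance}(i), the maps $h_\sigma$ converge to a map $h\colon Y\to\I$ as the mesh of the admissible string $\sigma$ tends to $0$. Then $Y$ is an $AE(n+1)$ and $h$ is onto. Moreover, $h_\sigma\vee h_\sigma$ converges to $h\vee h$, and $h_{\sigma^{[2]}}$ converges to $h$. So $h\vee h\sim h$ by Lemma~\ref{strings}(iii).

Finally, fix an admissible $\sigma$ of mesh less than $1/4$ and a span witnessing $D(h,h_\sigma)<1/12$. Take $1\neq g\in G_{a_1}$ and a loop $\lambda_0$ in $A_1$ representing $(u_1)_*g$. The set $\{h_\sigma<1\}$ retracts onto $A_r$ along the rays, and $v_r$ then takes $\lambda_0$ to $g\in G_{b_r}$. So $\lambda_0$ is essential in $\{h_\sigma<1\}$. Lift $\lambda_0$ to the middle space of the span and project it to a loop $\lambda$ in $\{h<1/3\}$. A disk bounded by $\lambda$ in $\{h<2/3\}$ could be lifted relative to its boundary, since $n+1\geq2$. It would project to a disk bounded by $\lambda_0$ in $\{h_\sigma<1\}$, which is impossible.
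\end{proof}

\begin{thm}\label{example}
For every $n\geq1$ there is an inverse system $\{X_\alpha,q^\beta_\alpha,\alpha<\beta<\omega_1\}$ of $n$-connected metrizable $LC^n$-compacta and surjections whose limit is not $ALC^1$.
\end{thm}

\begin{proof}
Take $Y,h,\lambda$ from Proposition~\ref{model}. We first construct an inverse system $\{Y_\alpha,p^\beta_\alpha,\alpha<\beta<\omega_1\}$ of metrizable compacta with functions $h_\alpha\colon Y_\alpha\to\I$. Writing
$$F_\alpha=(\mathrm{pr}_1,h_\alpha\vee h)\colon Y_\alpha\times Y\to Y_\alpha\times\I,$$
we require that
\begin{equation}\label{main}
(p^\beta_\alpha,h_\beta)\sim F_\alpha\qquad\text{for all }\alpha<\beta.
\end{equation}

\smallskip
\textit{Claim $3$. If \eqref{main} holds for a pair $\alpha<\beta$, then $(p^\beta_\alpha\times\mathrm{id})\circ F_\beta\sim F_\alpha$.}

\smallskip
Take the product of both maps in \eqref{main} with $h$, and compose with $(y,s,t)\mapsto(y,\max\{s,t\})$. This gives $(p^\beta_\alpha\times\mathrm{id})F_\beta\sim(\mathrm{pr}_1,h_\alpha\vee h\vee h)$. Next, take the product of $\mathrm{id}_{Y_\alpha}$ with both sides of $h\vee h\sim h$, and compose with $(y,t)\mapsto(y,\max\{h_\alpha(y),t\})$. This gives $(\mathrm{pr}_1,h_\alpha\vee h\vee h)\sim F_\alpha$, and the claim follows.

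\smallskip
Let $Y_0$ be a point and $h_0=0$. At a successor step put $Y_{\beta+1}=Y_\beta\times Y$, $p^{\beta+1}_\beta=\mathrm{pr}_1$ and $h_{\beta+1}=h_\beta\vee h$. Condition \eqref{main} is preserved by Claim 3.

Let $\delta$ be a countable limit ordinal, and let $\alpha_1<\alpha_2<\cdots$ be cofinal in $\delta$. Put $B_i=Y_{\alpha_i}\times\I$ and $b^j_i=p^{\alpha_j}_{\alpha_i}\times\mathrm{id}$. Choose points $*_i\in B_i$ and metrics $d_i\leq1$ on $B_i$, and give $\prod B_i$ the metric $\max 2^{-i}d_i$. Consider the maps
$$\widehat F_j=\bigl(b^j_1F_{\alpha_j},\dots,b^j_jF_{\alpha_j},*_{j+1},*_{j+2},\dots\bigr)$$
into $\prod B_i$. For $k>j$, Claim 3 gives $b^k_jF_{\alpha_k}\sim F_{\alpha_j}$, and hence $D(\widehat F_j,\widehat F_k)\leq2^{-j}$. By Lemma~\ref{distance}(i) the sequence has a limit $(g_i)\colon Y_\delta\to\prod B_i$, and $g_i\sim F_{\alpha_i}$ for each $i$. The image of this limit is the Hausdorff limit of the images of the $\widehat F_j$, so $b^j_ig_j=g_i$. We can therefore write $g_i=(p^\delta_{\alpha_i},h_\delta)$, with compatible maps $p^\delta_{\alpha_i}$ and a single function $h_\delta$. Define the remaining maps $p^\delta_\alpha$ by composition; they satisfy \eqref{main} by Claim 3. This completes the recursion.

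Condition \eqref{main} with $\alpha=0$ shows that each $Y_\beta$ is an $AE(n+1)$. It also follows from \eqref{main} that the image of $(p^\beta_\alpha,h_\beta)$ equals that of $F_\alpha$, namely $\{(y,t):h_\alpha(y)\leq t\leq1\}$. Thus $h_\alpha p^\beta_\alpha\leq h_\beta$, and every $y\in Y_\alpha$ has a preimage at which $h_\beta$ equals $h_\alpha(y)$. In particular, each $h_\beta$ takes the value $0$. Put
$$X_\alpha=\{(y,t)\in Y_\alpha\times[0,2]:\ h_\alpha(y)\leq t\},\qquad q^\beta_\alpha(y,t)=(p^\beta_\alpha(y),t).$$
The maps $q^\beta_\alpha$ are well defined and onto, and $X_\alpha\cong Y_\alpha\times\I$ is an $AE(n+1)$. Let $X$ be the limit, $q_\alpha$ its projections, and $t$ the common last coordinate.

Suppose that $X$ is $ALC^1$, and let $L=\{t\leq1/2\}\subset X$. By Proposition~\ref{criterion}, the compact set $\{t\leq1/3\}$ is covered by finitely many open subsets of $L$ over each of which every principal bundle over $L$ with discrete group is trivial. We may take all these sets to be preimages of open subsets of one $X_\alpha$. Choose $y_0\in Y_\alpha$ with $h_\alpha(y_0)=0$ and put $z=(y_0,1/3)$. The fiber $q_\alpha^{-1}(z)$ lies in one of the covering sets. So all bundles over $L$ with discrete group are trivial over this fiber.

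The set $O=\{h<2/3\}\subset Y$ is $LC^1$. The universal covering of the component containing $\lambda$ therefore yields a principal bundle $\xi$ over $O$ with nontrivial monodromy along $\lambda$. For $\beta>\alpha$ let $\rho_\beta$ be the composition
$$X_\beta\to Y_\beta\to Y_{\alpha+1}=Y_\alpha\times Y\to Y.$$
Since $h\rho_\beta\leq t$, the bundle $\xi$ pulls back to $L$, and the pullback is trivial over $q_\alpha^{-1}(z)$. By continuity there are $\beta>\alpha+1$ and a closed neighborhood $V\subset\{t\leq1/2\}$ of $z$ in $X_\alpha$ such that $\rho_\beta^*\xi$ is trivial over $(q^\beta_\alpha)^{-1}(V)$.

Take $y_1\in Y$ with $h(y_1)=0$. The map $F_{\alpha+1}$ sends the loop $((y_0,\lambda),y_1)$ to $((y_0,\lambda),h\lambda)$. Apply \eqref{main} to the pair $\alpha+1<\beta$, and lift this loop through a span with sufficiently small error. We obtain a loop $\lambda'$ in $Y_\beta$ such that $h_\beta\lambda'<1/3$ and $p^\beta_{\alpha+1}\lambda'$ is as close to $(y_0,\lambda)$ as we wish. Then $(\lambda',1/3)$ is a loop in $(q^\beta_\alpha)^{-1}(V)$ whose image under $\rho_\beta$ is homotopic to $\lambda$ in $O$. So $\rho_\beta^*\xi$ has nontrivial monodromy along it, a contradiction.
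\end{proof}

\begin{cor}\label{threshold}
Let $\kappa$ be an infinite cardinal. The class of $ALC^n$-compacta is closed under limits of $\kappa$-directed inverse systems if and only if either $n=0$ and $\kappa\geq\aleph_1$, or $n\geq1$ and $\kappa\geq\aleph_2$.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{limit}(b),(d). The Cantor set is the limit of a sequence of finite sets, which excludes $\kappa=\aleph_0$. For $n\geq1$, Theorem~\ref{example} excludes $\kappa=\aleph_1$.
\end{proof}

\end{document}
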